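# Lyubeznik numbers and projective embeddings: the normal case, sharp criteria, and universality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lyubeznik asked whether the Lyubeznik numbers of the cone over a projective variety are independent of the embedding. We settle the normal case, left open by Reichelt–Saito–Walther and by Wang: independence fails for a toric Fano fivefold with ordinary double points. We determine the least dimensions in which it fails, the quasi-homogeneous transversal singularities for which it fails, and the entries of the Lyubeznik table for which it fails. Finally, we show that the dependence on the embedding can realize the rank function of any matrix of linear forms. As a result, deciding Lyubeznik's question for a given normal fivefold is at least as hard as Hilbert's tenth problem over $\mathbb Q$.

## 1. Introduction

Let $X\subset\mathbb P^{n-1}$ be a complex projective scheme with ideal $I\subset R=\mathbb C[x_1,\dots,x_n]$, and let $L=\mathcal O_X(1)$. The Lyubeznik numbers [L1] of the affine cone are
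$$\lambda_{k,j}(X,L)=\dim_{\mathbb C}\operatorname{Ext}^k_R\bigl(\mathbb C,H^{n-j}_I(R)\bigr).$$
They vanish unless $0\le k\le j\le\dim X+1$. We call $\lambda_{k,j}$ *intrinsic* for $X$ if it has the same value for all projective embeddings of $X$. Lyubeznik [L2] asked whether this always holds.

### Previous results

The answer is yes in positive characteristic (Zhang [Z2]). In characteristic zero, the following cases of independence were known.

- All entries are intrinsic for smooth $X$ (García López–Sabbah [GS], Switala [Sw]).
- The same holds for rational homology manifolds, and for isolated singularities with $\mathbb Q_X[\dim X]$ perverse (Reichelt–Saito–Walther [RSW]).
- Reichelt, Walther and Zhang [RWZ] treated certain varieties of dimension at most four, and most entries for certain varieties of Picard number one.
- For equidimensional $X$, the entries $\lambda_{0,1}$ and $\lambda_{1,2}$ and the highest Lyubeznik number are intrinsic [Wal, NSW, Z1].

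The first counterexamples, in [RSW], are reducible. Wang [Wan] derived irreducible ones from them. All of these are obtained by gluing and are not normal. Both papers pose the normal case as an open problem.

### New results

A *nodal fivefold* is a projective variety that is analytically isomorphic, at each singular point, to $\{xy=zw\}\times\mathbb C^2$ at the origin. It is a normal local complete intersection with terminal singularities.

**Theorem A (the normal case).** *There is a toric Fano nodal fivefold $Y$ with very ample line bundles $L_{a,b}$, for $a,b\ge1$, such that*
$$\lambda_{0,5}(Y,L_{a,b})=\lambda_{2,6}(Y,L_{a,b})=\begin{cases}5&\text{if }a=b,\\3&\text{if }a\ne b.\end{cases}$$

The example is defined over $\mathbb Q$, so it works over every field of characteristic zero. The next three results describe when Lyubeznik's question has a positive answer.

**Theorem B (which singularities).**

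1. *If a projective scheme is a rational homology manifold outside a closed subset of dimension at most one, then all its Lyubeznik numbers are intrinsic.*
2. *Let $(K,0)$ be a normal isolated quasi-homogeneous singularity, and let $s\ge0$. Consider the projective varieties whose germ at every singular point is analytically $(K\times\mathbb C^s,0)$. They all have intrinsic Lyubeznik numbers if and only if $s\le1$ or the link of $K$ is a rational homology sphere.*

**Corollary C (which dimensions).** *The least dimension of a counterexample is $3$ among all projective schemes, $4$ among normal varieties, and $5$ among varieties with rational singularities. Each bound is attained by an irreducible variety with hypersurface singularities.*

**Theorem D (which entries).** *Let $0\le k\le j$. The number $\lambda_{k,j}$ is intrinsic for every complex projective scheme if and only if*
$$j-k\le1\qquad\text{or}\qquad(k,j)\in\{(0,2),(1,3)\}.$$

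Special cases of the positive assertions above overlap with the earlier results just listed.

For $k\neq1$, the function $L\mapsto\lambda_{k,j}(X,L)$ is always a constant minus the rank of a matrix of linear forms in $c_1(L)$; see §2. Conversely, every such rank function occurs. Throughout, ample cones consist of rational classes.

**Theorem E (universality).** *Let $S_0$ be a smooth projective surface and let $A:\operatorname{NS}(S_0)_{\mathbb Q}\to\operatorname{Mat}_{a\times b}(\mathbb Q)$ be any linear map. There exist a nodal fivefold $Y$ birational to $\mathbb P^3\times S_0$, an integer $\kappa$, and a linear map $\rho:\operatorname{NS}(Y)_{\mathbb Q}\to\operatorname{NS}(S_0)_{\mathbb Q}$ sending the ample cone onto the ample cone, such that*
$$\lambda_{0,5}(Y,L)=\lambda_{2,6}(Y,L)=\kappa-\operatorname{rank}A(\rho(L))$$
*for every very ample $L$. All other Lyubeznik numbers of $Y$ are intrinsic.*

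**Corollary F.** *There is an algorithm that assigns to each nonzero $F\in\mathbb Z[z_1,\dots,z_m]$ a rational nodal fivefold $Y_F$, defined over $\mathbb Q$, whose Lyubeznik numbers are all intrinsic if and only if $F$ has no zero in $\mathbb Q^m$.*

A negative solution of Hilbert's tenth problem over $\mathbb Q$ is given in the recent preprint [O]. Granting that result, no algorithm decides whether a given normal projective variety has intrinsic Lyubeznik numbers. None of our proofs uses [O].

From [RSW] we take the topological description of Lyubeznik numbers, and the idea of making one ample class vanish in a quotient $H^2(S)/\mathbb Q[D]$. Our main new tool, in §5, is a birational modification of a product $X\times S$. It imposes such relations at each singular point of $X$ separately, without changing the type of the singularities.

## 2. Topological formulas for the whole table

Cohomology has rational coefficients, and Tate twists are omitted. Varieties are irreducible. We write $L$ also for cup product with $c_1(L)$.

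We use the middle perverse $t$-structure and the following standard facts [BBD].

**(P1)** If $\iota$ is the inclusion of a point, then $\iota^*({}^pD^{\le0})\subset D^{\le0}$ and $\iota^!({}^pD^{\ge0})\subset D^{\ge0}$. If $\mathcal F\in{}^pD^{\ge0}(X)$ and $Z\subset X$ is closed, then $H^m_Z(X,\mathcal F)=0$ for $m<-\dim Z$.

**(P2)** On a projective variety $V$, an ample class acts injectively on $IH^m(V)$ for $m<\dim V$. This follows from hard Lefschetz.

We also use that $\mathbb Q_V[\dim V]$ is perverse when $V$ is a local complete intersection.

Assume $\dim X\ge1$; in dimension zero the only nonzero entry is $\lambda_{1,1}=1$. Let $C$ be the affine cone and $\iota$ the inclusion of its vertex. Let $\pi:U=C\setminus\{0\}\to X$ be the associated $\mathbb C^*$-bundle. The Verdier dual of [RSW, Proposition 1] reads
$$\lambda_{k,j}=\dim H^{-k}\bigl(\iota^*\,{}^p\mathcal H^j\mathbb Q_C\bigr).\tag{2.1}$$

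For a constructible complex $\mathcal F$ on $X$, put
$$h^m(\mathcal F)=\dim H^m(U,\pi^*\mathcal F),\qquad r_m(\mathcal F)=\operatorname{rank}\bigl(L:H^m(X,\mathcal F)\to H^{m+2}(X,\mathcal F)\bigr).$$
The Gysin sequence [RSW, §1.3] gives
$$h^m(\mathcal F)=\dim H^m(X,\mathcal F)+\dim H^{m-1}(X,\mathcal F)-r_{m-2}(\mathcal F)-r_{m-1}(\mathcal F).\tag{2.2}$$
Finally, set
$$\mathcal P_j={}^p\mathcal H^j\mathbb Q_X,\qquad \mathcal A_j=({}^p\tau_{\ge j}\mathbb Q_X)[j].$$
These complexes lie in ${}^pD^{\ge0}(X)$ and do not involve the embedding. They fit into triangles
$$\mathcal P_j\to\mathcal A_j\to\mathcal A_{j+1}[-1]\xrightarrow{+1}.\tag{2.3}$$

**Lemma 2.1.** *The numbers $\lambda_{k,j}$ with $j\le1$ are intrinsic. For $j\ge2$,*
$$\lambda_{0,j}=h^{-1}(\mathcal A_j),\qquad \lambda_{k,j}=h^{1-k}(\mathcal P_{j-1})\quad(k\ge2),$$
$$\lambda_{1,j}=\dim\operatorname{coker}\bigl(H^{-1}(U,\pi^*\mathcal A_{j-1})\to H^{-2}(U,\pi^*\mathcal A_j)\bigr).$$
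*In particular, $\lambda_{1,j}$ is determined by the numbers $h^m(\mathcal P_{j-1})$, $h^m(\mathcal A_{j-1})$ and $h^{m-1}(\mathcal A_j)$ with $m\le-1$.*

The formula for $k\ge2$ is dual to [RSW, Corollary 1].

*Proof.* Let $\mathcal G$ be a constructible complex on $C$ whose restriction to $U$ is pulled back from $X$. The conical structure gives a triangle
$$\iota^!\mathcal G\to\iota^*\mathcal G\to R\Gamma(U,\mathcal G)\xrightarrow{+1}.\tag{2.4}$$
The functor $\pi^*[1]$ is $t$-exact, so ${}^p\mathcal H^j\mathbb Q_C$ restricts to $\pi^*\mathcal P_{j-1}[1]$. Applying (2.4) and (P1) to it gives the formula for $k\ge2$.

Now let $\mathcal G_j={}^p\tau_{\ge j}\mathbb Q_C$ with $j\ge2$. Its stalk $\iota^*\mathcal G_j$ is the cone of $\iota^*\,{}^p\tau_{\le j-1}\mathbb Q_C\to\mathbb Q$, so it lies in $D^{\le j-2}$. Also $\iota^!\mathcal G_j\in D^{\ge j}$. Therefore (2.4) gives
$$\iota^*\mathcal G_j\cong\tau_{\le j-2}R\Gamma(U,\mathcal G_j)=T_{j-1}[1-j],\qquad\text{where }T_i=\tau_{\le-1}R\Gamma(U,\pi^*\mathcal A_i).$$
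The map $\mathcal G_j\to\mathcal G_{j+1}$ thus yields a triangle
$$\iota^*\,{}^p\mathcal H^j\mathbb Q_C\to T_{j-1}[1]\to T_j\xrightarrow{+1}.$$
Its cohomology sequence gives the formulas for $k=0,1$. The last assertion of the lemma follows by taking an alternating sum in the long exact sequence of (2.3) on $U$.

For $j\le1$, note that $\mathbb Q_C\in{}^pD^{\ge1}$ because $C$ has no isolated points. Let $X'$ be the complement of the isolated points of $X$. Then $\iota^*\mathcal G_2=H^0(X')$, so $\iota^*\,{}^p\mathcal H^1\mathbb Q_C$ is the reduced cohomology $\widetilde H^0(X')$ placed in degree zero. ∎

By (2.2), the table depends only on the ray spanned by $c_1(L)$. We may therefore speak of the table of any rational ample class. For $k\ne1$, each entry is a constant minus the rank of a block diagonal matrix of linear forms in $c_1(L)$.

When $\mathbb Q_X[d]$ is perverse, Lemma 2.1 says that the only possibly nonzero entries with $j\ge2$ are
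$$\lambda_{0,j}=b_{j-1}(U)\quad(2\le j\le d),\qquad\lambda_{k,d+1}=b_{d+1-k}(U)\quad(k\ge2).\tag{2.5}$$

## 3. Independence

**Proposition 3.1.** *Let $j\ge1$, and let $\mathcal F$ be $\mathcal A_j$ or $\mathcal P_j$. Every ample class acts injectively on $H^m(X,\mathcal F)$ in each of the following cases:*

(a) *$m\le-2$, and $X$ is a rational homology manifold outside a closed set $Z$ of dimension at most one;*

(b) *$m\le-j$.*

*Proof.* Let $X_a$ be the reduced irreducible components of $X$, of dimensions $d_a$, and put $\mathcal I_a=IC_{X_a}[-d_a]$. The natural map $\mathbb Q_X\to\bigoplus_a\mathcal I_a$ is an isomorphism wherever $X$ is a rational homology manifold. It induces maps
$$\mathcal A_j\to\mathcal A_j'=\bigoplus_{d_a\ge j}\mathcal I_a[j],\qquad\mathcal P_j\to\mathcal P'_j=\bigoplus_{d_a=j}\mathcal I_a[j].$$
Write either map as $\mathcal F\to\mathcal F'$. By (P2), $L$ is injective on $H^m(X,\mathcal F')$ for $m<0$.

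(a) The fibre of $\mathcal F\to\mathcal F'$ lies in ${}^pD^{\ge0}$ and is supported on $Z$. By (P1) it has no hypercohomology in degrees $m\le-2$. Hence $H^m(X,\mathcal F)$ injects into $H^m(X,\mathcal F')$ in those degrees.

(b) Choose an algebraic Whitney stratification. Let $Z$ be the union of the strata of dimension less than $j$, and put $W=X\setminus Z$. All strata of $W$ have dimension at least $j$, so $\mathbb Q_W\in{}^pD^{\ge j}$ and $\mathcal A_j|_W=\mathbb Q_W[j]$. By (P1), restriction gives injections
$$H^m(X,\mathcal A_j)\hookrightarrow H^{m+j}(W)\qquad(m\le-j).$$
In particular $H^m(X,\mathcal A_j)=0$ for $m<-j$.

The components with $d_a\ge j$ cover $W$, so $H^0(W)\to H^{-j}(W,\mathcal A'_j)$ is injective. Hence $H^{-j}(X,\mathcal A_j)$ injects into $H^{-j}(X,\mathcal A'_j)$. This proves (b) for $\mathcal A_j$.

For $m\le-j$, the vanishing just proved gives $H^{m-2}(X,\mathcal A_{j+1})=0$. By (2.3), $H^m(X,\mathcal P_j)$ injects into $H^m(X,\mathcal A_j)$. This proves (b) for $\mathcal P_j$. ∎

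*Proof of Theorem B(1).* By (a) and (2.2), the numbers $h^m(\mathcal A_j)$ and $h^m(\mathcal P_j)$ are independent of $L$ for all $m\le-1$ and $j\ge1$. Apply Lemma 2.1. ∎

*Proof of the "if" part of Theorem D.* By (b) and (2.2), the numbers $h^m(\mathcal A_j)$ and $h^m(\mathcal P_j)$ are independent of $L$ for $m\le1-j$. Lemma 2.1 shows that the following are intrinsic: $\lambda_{0,j}$ for $j\le2$; $\lambda_{1,j}$ for $j\le3$; and $\lambda_{k,j}$ for $k\ge\max(2,j-1)$. ∎

## 4. The toric Fano fivefold: proof of Theorem A

Let $S=\mathbb P^1\times\mathbb P^1$ and $D=\mathcal O(1,1)$. Let $P=\mathbb P_S(\mathcal O^{\oplus3}\oplus D^{\oplus3})$ be the bundle of one-dimensional quotients, with tautological class $\xi$. Its fibre coordinates are sections $x_1,x_2,x_3$ of $\xi$ and $y_1,y_2,y_3$ of $\xi-D$. Define
$$Y=\{x_1y_1=x_2y_2=x_3y_3\}\subset P,\qquad L_{a,b}=\xi+\mathcal O(a,b).$$
For $a,b\ge1$, the bundle $L_{a,b}$ is very ample, since it is the tautological bundle of a direct sum of very ample line bundles.

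In the chart $x_1=1$, the fibre of $Y\to S$ is $\{x_2y_2=x_3y_3\}\subset\mathbb A^4$. The other five charts are alike. So $Y$ is a nodal fivefold, singular along six disjoint sections. It is normal and is the closure of a subtorus of the toric variety $P$, so it is toric.

We have $K_P=-6\xi+D$, and $Y$ is cut out by two divisors of class $2\xi-D$. Thus $-K_Y=2\xi+D=\xi+L_{1,1}$. This is ample because $\xi$ is globally generated.

To compute cohomology, cover $Y$ by $Y_x=\{x\ne0\}$ and $Y_y=\{y\ne0\}$. Scaling $y$ retracts $Y_x$ onto $\{y=0\}\cong\mathbb P^2\times S$. Similarly, $Y_y$ retracts onto $\{x=0\}\cong\mathbb P^2\times S$.

Let $\Theta\subset\mathbb P^2\times\mathbb P^2$ be the surface $x_1y_1=x_2y_2=x_3y_3$. It is the graph of the standard Cremona transformation, so $b_2(\Theta)=4$. If $\alpha,\beta$ are the two hyperplane classes, write
$$H^2(\Theta)=\langle\alpha,\beta\rangle\oplus\Pi,\qquad\dim\Pi=2.$$
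On $Y_{xy}=Y_x\cap Y_y$ we have $\xi=\alpha$ and $\xi-D=\beta$. The map $Y_{xy}\to\Theta\times S$ is a $\mathbb C^*$-bundle whose Euler class is, up to sign,
$$e=\alpha-\beta-D.$$

Put $V^m=H^m(\Theta\times S)$. Then $V^0,V^2,V^4$ have dimensions $1,6,10$. Multiplication by $e$ is injective on $V^0$ and on $V^2$. Indeed, suppose $e(\theta+\gamma)=0$ with $\theta\in H^2(\Theta)$ and $\gamma\in H^2(S)$. The mixed Künneth component gives $\theta=t(\alpha-\beta)$ and $\gamma=tD$ for some $t$. The component in $H^4(S)$ then gives $tD^2=0$, so $t=0$.

By the Gysin sequence, $H^1(Y_{xy})=H^3(Y_{xy})=0$, while
$$H^2(Y_{xy})=V^2/\mathbb Qe,\qquad H^4(Y_{xy})=V^4/eV^2$$
have dimensions $5$ and $4$. The image of $H^*(Y_x)\oplus H^*(Y_y)$ is spanned by the classes $\alpha^i\gamma$ and $\beta^i\gamma$ with $\gamma\in H^*(S)$. Since $\alpha^2$ spans $H^4(\Theta)$, the Mayer–Vietoris sequence gives
$$H^3(Y)\cong\Pi,\qquad H^5(Y)\cong\Pi\otimes\bigl(H^2(S)/\mathbb QD\bigr),$$
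$$b_2(Y)=6-(5-2)=3,\qquad b_4(Y)=8-(4-2)=6.$$

The connecting maps are $H^*(Y)$-linear. Hence $L_{a,b}:H^3(Y)\to H^5(Y)$ sends $\theta$ to $\theta\otimes[\mathcal O(a,b)]$. This map is zero if $a=b$ and injective otherwise.

The group $H^2(Y)$ injects into the cohomology of the two copies of $\mathbb P^2\times S$, so every ample class acts injectively on it. By (2.5) and (2.2),
$$\lambda_{0,5}=\lambda_{2,6}=b_4(U)=6-3+\dim\ker\bigl(L_{a,b}|_{H^3(Y)}\bigr).$$
This is $5$ if $a=b$ and $3$ otherwise. ∎

## 5. A modification that preserves the singularities

Fix the following data.

- $K\subset\mathbb C^n$ is a reduced algebraic set of pure dimension $c\ge1$, singular exactly at $0$, and invariant under a $\mathbb C^*$-action with positive weights $w_1,\dots,w_n$.
- $q\ge1$ is the least integer with $H^q_{\{0\}}(K)\ne0$. **We assume $q\le c$.**
- $X$ is a projective variety with finite singular set $\Sigma$, and $(X,p)\cong(K,0)$ analytically for each $p\in\Sigma$.
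- $S$ is a smooth projective variety of dimension $s\ge2$. For each $p\in\Sigma$, $D_p\subset S$ is a smooth connected divisor or is empty.

Put $T=\bigsqcup_p\{p\}\times D_p\subset X\times S$.

**Lemma 5.1.** *There is a projective variety $Y$ with a birational morphism $\mu=(g,f):Y\to X\times S$, an isomorphism over the complement of $T$, with the following properties.*

(i) *The singular locus of $Y$ is the disjoint union of the strict transforms $S_p$ of $\{p\}\times S$. Each $S_p$ maps isomorphically to $S$, and $Y$ is locally $K\times\mathbb C^s$ along $S_p$.*

(ii) *For each $p$ there is a class $e_p$ in the image of $H^2_{g^{-1}(p)}(Y)\to H^2(Y)$ with $e_p|_{S_p}=[D_p]$.*

*If all weights are $1$, one can take $Y$ to be the blow-up of $T$.*

*Proof.* Let $w=\max w_i$, let $\mathfrak m_p$ be the ideal of $p$, and let $\mathcal I_p$ be the ideal of $D_p$. Let $x_i$ be the coordinates near $p$ coming from $K$. Blow up, for each $p$, the ideal
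$$\mathcal J_p=\mathcal I_p^{\,w}+\sum_i x_i\,\mathcal I_p^{\,w-w_i}+\mathfrak m_p^w.$$
Its zero set is $\{p\}\times D_p$. It is algebraic, since the $x_i$ matter only modulo $\mathfrak m_p^w$.

Let $u$ be a local equation of $D_p$. The chart on which $u^w$ generates $\mathcal J_p$ is obtained by adjoining the functions $x_i'=x_i/u^{w_i}$. For $u\ne0$ we have $x\in K$ if and only if $x'\in K$. So, locally over $S$, this chart is a neighbourhood of $\{0\}\times S$ in $K\times S$, with $S_p=\{x'=0\}$.

In particular, each $S_p$ is a connected component of the singular locus of the blow-up. Resolve all other components by Hironaka's theorem, without changing a neighbourhood of the $S_p$. This gives (i). If all weights are $1$, the other charts are locally products of $\operatorname{Bl}_0K$ with a smooth variety, and are already smooth.

The ideal $\mathcal J_p\mathcal O_Y$ defines a Cartier divisor supported in $g^{-1}(p)$, with equation $u^w$ near $S_p$. Let $e_p$ be its class divided by $w$. This gives (ii). ∎

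Define
$$M_p=\operatorname{im}\bigl(H^q_{\{p\}}(X)\to H^q(X)\bigr),\qquad M=\sum_pM_p,\qquad B=\sum_pM_p\otimes[D_p]\subset M\otimes H^2(S).$$
Let $\tau:H^2(Y)\to H^2(S)$ be restriction to $\{x\}\times S\subset Y$, where $x$ is a smooth point of $X$.

**Proposition 5.2.** *The map $\tau$ sends the ample cone of $Y$ onto that of $S$. Every ample $L$ acts injectively on $H^i(Y)$ for $i<q$. If $U$ is the punctured cone of $(Y,L)$, then*
$$\lambda_{0,q+2}(Y,L)=b_{q+1}(U)=b_{q+1}(Y)-b_{q-1}(Y)+\dim\{m\in M: m\otimes\tau(L)\in B\}.$$

*Proof.* Restrictions of ample classes are ample. Conversely, let $t$ be ample on $S$ and $L_0$ ample on $Y$. For small rational $\epsilon>0$, the class $\epsilon L_0+f^*(t-\epsilon\tau(L_0))$ is ample and maps to $t$.

*Step 1: reduction to classes supported on the singular locus.* Let $Y^\circ$ be the smooth locus. By (i), the local cohomology sheaves of $\mathbb Q_Y$ along $S_p$ are local systems with fibres $H^i_{\{0\}}(K)$. They vanish for $i<q$. Hence $\mathbb Q_Y\in{}^pD^{\ge q+s}\subset{}^pD^{\ge q+2}$, and Lemma 2.1 gives $\lambda_{0,q+2}=b_{q+1}(U)$.

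The restriction $H^i(Y)\to H^i(Y^\circ)$ factors through $IH^i(Y)$. Since $q<\dim Y$, (P2) shows that for $i\le q$,
$$\ker\bigl(L|_{H^i(Y)}\bigr)\subset\ker\bigl(H^i(Y)\to H^i(Y^\circ)\bigr)=\sum_p\operatorname{im}\bigl(H^i_{S_p}(Y)\to H^i(Y)\bigr).\tag{5.1}$$
The right side is zero for $i<q$. By (2.2), it remains to compute the kernel of $L$ on $H^q(Y)$.

*Step 2: the image of $H^q_{S_p}(Y)$ in $H^q(Y)$ is $g^*M_p$.* Choose $z\in S$ outside all the divisors $D_{p'}$. Restriction to $X\times\{z\}$ gives a map
$$H^q_{S_p}(Y)\to H^q_{\{p\}}(X).\tag{5.2}$$
It is injective, because it evaluates sections of the lowest nonzero local system at a point.

Put $E=g^{-1}(p)\setminus S_p\subset Y^\circ$. There is an exact sequence of mixed Hodge structures
$$H^q_{S_p}(Y)\to H^q_{g^{-1}(p)}(Y)\to H^q_E(Y^\circ).$$
Since $Y^\circ$ is smooth, the last group is Poincaré dual to $H_c^{2\dim Y-q}(E)$, and so has weights at least $q$ [De].

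On the other hand, $H^q_{\{p\}}(X)$ is the reduced cohomology of the link in degree $q-1<c$. The semipurity theorem [St, DS] says that the $i$-th cohomology of the link of an isolated $c$-dimensional singularity has weights at most $i$ for $i<c$. So $H^q_{\{p\}}(X)$ has weights at most $q-1$.

Thus, for every $v\in H^q_{\{p\}}(X)$, the class $g^*v\in H^q_{g^{-1}(p)}(Y)$ lifts to some $\tilde v\in H^q_{S_p}(Y)$. The map (5.2) sends $\tilde v$ to $v$. Since (5.2) is injective, every element of $H^q_{S_p}(Y)$ is of the form $\tilde v$. This proves Step 2.

*Step 3: products.* For a closed algebraic set $Z\subset Y$, the action of $H^*(Y)$ on $H^*_Z(Y)$ factors through $H^*(Z)$. Let $m\in M_p$. We obtain two facts:

- every class that vanishes on $S_p$ annihilates $g^*m$, by Step 2;
- $e_p\cdot g^*m=0$, because $g^*m$ vanishes on $g^{-1}(p)$.

The class $f^*[D_p]-e_p$ vanishes on $S_p$. Hence
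$$\mu^*(m\otimes[D_p])=0.\tag{5.3}$$

Next, $Y$ contains the product of $S\setminus D_p$ with the connected space $(X\setminus\Sigma)\cup\{p\}$. Therefore $L|_{S_p}$ and $\tau(L)$ agree on $S\setminus D_p$, and so they differ by $a_p[D_p]$ for some $a_p\in\mathbb Q$. The class $L-f^*\tau(L)-a_pe_p$ then vanishes on $S_p$. It follows that
$$L\cdot g^*m=\mu^*(m\otimes\tau(L)).\tag{5.4}$$
By linearity, (5.4) holds for all $m\in M$.

*Step 4: there are no further relations.* Since $\mu$ is an isomorphism over the complement of $T$, the kernel of $\mu^*$ lies in the image of
$$H^*_T(X\times S)=\bigoplus_pH^*_{\{p\}}(X)\otimes H^*_{D_p}(S).$$
This group vanishes in degree $q$, and its image in degree $q+2$ is $B$. So $g^*$ is injective on $M$. By (5.3), the kernel of $\mu^*$ in degree $q+2$ is exactly $B$.

Combining this with (5.1), Step 2 and (5.4), we see that $g^*$ identifies $\{m\in M:m\otimes\tau(L)\in B\}$ with the kernel of $L$ on $H^q(Y)$. ∎

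**Corollary 5.3.** *If $M\ne0$, then for every $s\ge2$ there is a variety $Y$ as in Lemma 5.1 for which $\lambda_{0,q+2}$ is not intrinsic.*

*Proof.* Take $S=\mathbb P^1\times\mathbb P^{s-1}$, and let every $D_p$ be the same smooth divisor $D$ of type $(1,1)$. The last term in Proposition 5.2 is $\dim M$ if $\tau(L)$ is proportional to $D$, and zero otherwise. Both cases occur. ∎

## 6. Sharpness

### Proof of Theorem B(2)

If $s\le1$, or if the link of $K$ is a rational homology sphere, Theorem B(1) applies. Suppose neither holds. The link is a closed connected oriented manifold of dimension $2c-1$, so Poincaré duality gives $q\le c$. By Corollary 5.3, it suffices to find $X$ with $M\ne0$.

Choose a projective compactification $X_0$ of $K$ that is smooth away from $0$. Let $X\to X_0$ be a double cover branched along a smooth ample divisor that avoids $0$. Then $\Sigma$ consists of two points $p,p'$, exchanged by the covering involution.

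Let $R\subset X$ be the ramification divisor. Its complement is affine, so $IH^{q-1}_c(X\setminus R)=0$ by Artin vanishing. Since $q-1<c$ and the singularities are isolated, we obtain
$$H^{q-1}(X\setminus\Sigma)=IH^{q-1}(X)\hookrightarrow H^{q-1}(R).$$
Hence the involution acts trivially on $H^{q-1}(X\setminus\Sigma)$. The image of this group is the kernel of
$$H^q_{\{p\}}(X)\oplus H^q_{\{p'\}}(X)\to H^q(X),$$
so this kernel consists of invariant elements. The involution exchanges the two summands. Therefore $H^q_{\{p\}}(X)$ injects into $H^q(X)$, and $M\ne0$. ∎

### Hypersurface examples

For $c\ge2$, let $K$ be the cone over a smooth cubic hypersurface in $\mathbb P^c$. Its link is $(c-2)$-connected. In degree $c-1$, the cohomology of the link is the primitive middle cohomology of the cubic, which is nonzero. So $q=c$, and the construction just given applies.

For $c=1$, take $X$ to be a nodal plane cubic. Then $K=\{xy=0\}$, $q=1$, and $M=H^1(X)\ne0$.

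For all $c\ge1$ and $s\ge2$, we thus obtain a variety $Y_{c,s}$ of dimension $c+s$ with hypersurface singularities. It is normal if $c\ge2$. By (2.5) and Corollary 5.3,
$$\lambda_{0,c+2}=\lambda_{s,c+s+1}\quad\text{is not intrinsic for }Y_{c,s}.\tag{6.1}$$

### Proof of Corollary C

The counterexamples are $Y_{1,2}$, $Y_{2,2}$ and the fivefold of Theorem A. For the lower bounds, Theorem B(1) applies directly to schemes of dimension at most two and to normal varieties of dimension at most three.

A variety with rational singularities is a rational homology manifold outside a closed set of codimension at least three. Indeed, it is smooth in codimension one. Along a Whitney stratum of codimension two, a general transversal surface has a rational singularity, and the link of such a singularity is a rational homology sphere. So Theorem B(1) applies in dimension at most four. ∎

### Proof of the "only if" part of Theorem D

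Statement (6.1) covers $(0,j)$ for $j\ge3$, and $(k,j)$ for $2\le k\le j-2$. It remains to treat $(1,j)$ for $j\ge4$.

Let $S=\mathbb P^1\times\mathbb P^1$ with diagonal $D$, and choose distinct points $p,p'\in\mathbb P^2$. Let $W_0$ be the blow-up of $\mathbb P^2\times S$ along $\{p\}\times D$. Let $Z_0\cong S\sqcup S$ be the strict transform of $\{p,p'\}\times S$.

The ring $H^*(W_0)$ is generated by $H^*(\mathbb P^2\times S)$ and the exceptional class, which restricts to $(D,0)$ on $Z_0$. Hence
$$\operatorname{coker}\bigl(H^*(W_0)\to H^*(Z_0)\bigr)=H^*(S)/(D)\cong H^*(\mathbb P^1).$$
An ample class $L_0$ on $W_0$ acts on this cokernel through its restriction $t$ to $\{p'\}\times S$. As in Proposition 5.2, every ample $t$ occurs.

Let $G$ be an abelian variety of dimension $j-4$ (a point if $j=4$), with ample class $h$. Put
$$W=W_0\times G,\qquad Z=Z_0\times G,\qquad L=L_0+h.$$
Then $\dim W=j$ and $\dim Z=j-2$. The cokernel of $H^*(W)\to H^*(Z)$ is $Q^*=H^*(\mathbb P^1)\otimes H^*(G)$.

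If $t\notin\mathbb QD$, then $L:Q^{j-4}\to Q^{j-2}$ is injective, by hard Lefschetz on $\mathbb P^1\times G$ after rescaling the generator of $H^2(\mathbb P^1)$. If $t\in\mathbb QD$, then $L$ acts as $h$, and this map is not injective because $b_{j-4}(G)>b_{j-2}(G)$.

We now glue two copies of $W$ along $Z$, as in [RSW, Wan]. Choose a section of a vector bundle on $W$ with zero set $Z$, and let $X$ be the union of its graph and the zero section. Then $X$ is finite over $W$, so $L$ pulls back to an ample class. In the triangle
$$\mathbb Q_Z[-1]\to\mathbb Q_X\to\mathbb Q_W\oplus\mathbb Q_W\xrightarrow{+1},$$
the outer terms lie in perverse degrees $j-1$ and $j$. Thus ${}^p\tau_{\ge j-1}\mathbb Q_X=\mathbb Q_X$ and ${}^p\tau_{\ge j}\mathbb Q_X=\mathbb Q_W\oplus\mathbb Q_W$.

By Lemma 2.1, $\lambda_{1,j}(X,L)$ is the rank of $H^{j-2}(U|_W)\to H^{j-2}(U|_Z)$. By the Gysin sequence and hard Lefschetz on $W$ and $Z$, this map is
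$$H^{j-2}(W)/LH^{j-4}(W)\to H^{j-2}(Z)/LH^{j-4}(Z).$$
Therefore
$$\lambda_{1,j}(X,L)=b_{j-2}(Z)-b_{j-4}(Z)-\dim\bigl(Q^{j-2}/LQ^{j-4}\bigr),$$
which depends on $L$. ∎

**Remark 6.1.** Quasi-homogeneity cannot be dropped from Theorem B(2). Let $K$ be a cusp surface singularity, so that $H^1$ of its link is one-dimensional of weight zero. Suppose $Y$ has transversal type $K$ along its singular locus $Z$, and put $d=\dim Y$. There is an exact sequence of perverse sheaves underlying mixed Hodge modules [Sa],
$$0\to\mathcal V[d-2]\to\mathbb Q_Y[d]\to IC_Y\to0,$$
where $\mathcal V$ is a rank one local system of weight zero on $Z$. The connecting maps $IH^m(Y)\to H^{m-1}(Z,\mathcal V)$ vanish for weight reasons. Hard Lefschetz for the two outer terms then shows that every ample class is injective on $H^m(Y)$ for $m<d$. By (2.5), the table is intrinsic.

## 7. Universality

We apply §5 to the threefold node $K=\{xy=zw\}$. Its link is $S^2\times S^3$, so $q=c=3$. Graphs below are finite and have oriented edges. An edge $\varepsilon$ of a graph $\Gamma$ defines a class $[\varepsilon]\in H^1(\Gamma)$, which takes a cycle to its coefficient on $\varepsilon$.

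**Lemma 7.1.** *Let $\Gamma$ be a connected simple graph. There is a rational projective threefold $X$ whose singular points are nodes $p_\varepsilon$ indexed by the edges of $\Gamma$, together with an isomorphism $H^3(X)\cong H^1(\Gamma)$ taking $M_{p_\varepsilon}$ to $\mathbb Q[\varepsilon]$.*

*Proof.* Let $Z$ be a nodal curve with smooth rational components and dual graph $\Gamma$. Embed it in $\mathbb P^3$ by a general projection, and let $\beta:X\to\mathbb P^3$ be its blow-up.

Near a node $o$ of $Z$, the ideal of $Z$ is $(xy,z)$. One chart of the blow-up is smooth and the other is $\{xy=zw\}$. So $X$ has exactly one node $p$ on $\ell=\beta^{-1}(o)\cong\mathbb P^1$, and these nodes are its only singularities.

All fibres over $Z$ are projective lines, so there is a triangle
$$\mathbb Q_{\mathbb P^3}\to R\beta_*\mathbb Q_X\to\mathbb Q_Z[-2]\xrightarrow{+1}.$$
Since $\beta^*$ is injective on $H^4(\mathbb P^3)$, it gives $H^3(X)\cong H^1(Z)=H^1(\Gamma)$. Taking supports at $o$ gives a compatible isomorphism $H^3_\ell(X)\cong H^1_{\{o\}}(Z)$.

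The curve $\ell\setminus\{p\}$ is smooth of codimension two in the smooth locus of $X$, so $H^3_{\{p\}}(X)\cong H^3_\ell(X)$. Finally, the image of $H^1_{\{o\}}(Z)$ in $H^1(\Gamma)$ is spanned by the class of the edge corresponding to $o$. ∎

**Lemma 7.2.** *Let $\Gamma$ be as above, let $S$ be a smooth projective surface, and put $N=\operatorname{NS}(S)_{\mathbb Q}$. For each edge $\varepsilon$, let $N_\varepsilon\subset N$ be a subspace spanned by classes of smooth connected curves. Set*
$$\Phi=\{\varphi\in\operatorname{Hom}(N,H_1(\Gamma)):[\varepsilon]\circ\varphi\text{ vanishes on }N_\varepsilon\text{ for every }\varepsilon\},$$
*and write $\Phi(t)=\{\varphi(t):\varphi\in\Phi\}$. Then the construction of §5 gives a nodal fivefold $Y$, birational to $\mathbb P^3\times S$, with*
$$\lambda_{0,5}(Y,L)=b_4(Y)-b_2(Y)+\dim\bigl(H_1(\Gamma)/\Phi(\tau(L))\bigr).$$

*Proof.* Choose finitely many smooth connected curves spanning each $N_\varepsilon$. Subdivide $\varepsilon$ into that many edges, and assign one of the curves to each new edge. If $N_\varepsilon=0$, keep $\varepsilon$ and assign the empty divisor. Each new edge has class $[\varepsilon]$ in $H^1(\Gamma)$.

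Apply Lemma 7.1 to the subdivided graph, and Proposition 5.2 to the assigned divisors. Then $M=H^1(\Gamma)$ and $B=\sum_\varepsilon[\varepsilon]\otimes N_\varepsilon$. The dual of $M\otimes N$ is $\operatorname{Hom}(N,H_1(\Gamma))$, and the annihilator of $B$ is $\Phi$. So $m\otimes t\in B$ if and only if $m$ vanishes on $\Phi(t)$. ∎

### Proof of Theorem E

Let $N_0=\operatorname{NS}(S_0)_{\mathbb Q}$ and $r=\dim N_0$. Let $A_1,\dots,A_b:N_0\to\mathbb Q^a$ be the columns of $A$. We choose the data of Lemma 7.2 so that the quotient appearing there is the cokernel of $A$.

*Step 1: a graph that records $t\in N_0$.* Choose linear forms $t_0,\dots,t_r$ on $N_0$ such that any $r$ of them are independent, their sum is zero, and each $\ker t_i$ is spanned by ample classes.

For $r=1$ this is trivial, since the kernels are zero. For $r\ge2$, the forms that take both signs on the ample cone make up a nonempty open set, stable under nonzero scalars. Choose $r+1$ general members and rescale them so that their sum is zero.

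Let $\Theta$ be the graph with two vertices and $r+1$ edges $\varepsilon_0,\dots,\varepsilon_r$ from the first vertex to the second. Then
$$\theta:N_0\to H_1(\Theta),\qquad\theta(t)=\sum_it_i(t)\,\varepsilon_i$$
is an isomorphism. It has the following property:

> $(*)$ If $\varphi:N_0\to H_1(\Theta)$ is linear and each $[\varepsilon_i]\circ\varphi$ vanishes on $\ker t_i$, then $\varphi$ is a multiple of $\theta$.

Indeed, $[\varepsilon_i]\circ\varphi=c_it_i$ for scalars $c_i$. The cycle condition is $\sum c_it_i=0$, which forces all the $c_i$ to be equal.

*Step 2: a complex that records $A$.* Take $b$ copies $(\Theta_l,\theta_l)$ of $(\Theta,\theta)$. After multiplying $A$ by a positive integer, each $A_l\theta_l^{-1}$ maps $H_1(\Theta_l,\mathbb Z)$ into $\mathbb Z^a$. It is then induced by a continuous map from $\Theta_l$ to a bouquet of $a$ circles.

Make these maps simplicial by subdividing, and form the simplicial mapping cylinder of their disjoint union. This is a finite connected two-dimensional simplicial complex $\Delta$. It contains a subdivision $\Gamma_0$ of $\bigsqcup_l\Theta_l$, and
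$$H_1(\Delta)=\mathbb Q^a,\qquad[\theta_l(t)]=A_l(t)\ \text{ in }H_1(\Delta).\tag{7.1}$$
Let $\Gamma$ be the $1$-skeleton of $\Delta$.

*Step 3: the surface.* Let $S\to S_0$ be the blow-up of distinct points, one for each triangle $\sigma$ of $\Delta$, with exceptional curves $E_\sigma$. Then $N=N_0\oplus\bigoplus_\sigma\mathbb QE_\sigma$.

For an edge $\varepsilon$ of $\Gamma$, put $N_{0,\varepsilon}=\ker t_i$ if $\varepsilon$ is part of the $i$-th edge of some $\Theta_l$. Put $N_{0,\varepsilon}=N_0$ if $\varepsilon$ is not in $\Gamma_0$. Define
$$N_\varepsilon=N_{0,\varepsilon}\oplus\bigoplus_{\sigma\not\supset\varepsilon}\mathbb QE_\sigma.$$
This space is spanned by smooth connected curves: the $E_\sigma$ shown, and general very ample curves on $S_0$ with classes in $N_{0,\varepsilon}$.

*Step 4: computation of $\Phi$.* The conditions on $\varphi\in\Phi$ split over the summands of $N$.

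- The cycle $\varphi(E_\sigma)$ must be supported on the edges of $\sigma$. So it is an arbitrary multiple of $\partial\sigma$.
- The map $\varphi|_{N_0}$ must take values in $H_1(\Gamma_0)$. By $(*)$, it is an arbitrary linear combination of the $\theta_l$.

An ample class on $S$ has the form $t'=t-\sum s_\sigma E_\sigma$, with $t\in N_0$ and all $s_\sigma>0$. Hence $\Phi(t')$ is spanned by all the boundaries $\partial\sigma$ and all the cycles $\theta_l(t)$. By (7.1),
$$H_1(\Gamma)/\Phi(t')\cong\operatorname{coker}A(t).$$

Let $Y$ be given by Lemma 7.2, and let $\rho$ be $\tau$ followed by the projection $N\to N_0$. This projection sends ample classes to ample classes, by the Nakai–Moishezon criterion. Every ample $t$ is attained, by taking the $s_\sigma$ small. So $\rho$ maps the ample cone onto the ample cone, and
$$\lambda_{0,5}(Y,L)=b_4(Y)-b_2(Y)+a-\operatorname{rank}A(\rho(L)).$$

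By (2.5), $\lambda_{2,6}=\lambda_{0,5}$. The remaining entries involve only the ranks of $L$ on $H^i(Y)$ for $i\le2$. There $L$ is injective by Proposition 5.2, so these entries are intrinsic. ∎

### Proof of Corollary F

By Valiant [Va], one can construct a square matrix of affine-linear forms over $\mathbb Q$ with determinant $F$. Homogenize its entries to obtain a matrix $A(z_0,\dots,z_m)$ of linear forms. For $z_0\ne0$, it is singular exactly when $F(z_1/z_0,\dots,z_m/z_0)=0$.

Let $S_1$ be the blow-up of $\mathbb P^2$ in $m$ rational points. Let $S_0\to S_1$ be the blow-up of one more rational point, with exceptional curve $E_0$. Let $H$ be the pullback of an ample class on $S_1$. The linear forms on $\operatorname{NS}(S_0)_{\mathbb Q}$ that vanish on $H$ form a space of dimension $m+1$. Choose a basis $z_0,\dots,z_m$ with $z_0(t)=t\cdot E_0$.

If $z_0(t)>0$, then $t$ is relatively ample over $S_1$, so $t+nH$ is ample for large $n$. Therefore $(z_0,\dots,z_m)$ maps the ample cone of $S_0$ onto the whole half-space $\{z_0>0\}\subset\mathbb Q^{m+1}$.

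Since $F\ne0$, the matrix $A$ is invertible at some ample class. Its rank is therefore nonconstant on the ample cone if and only if $F$ has a rational zero. Let $Y_F$ be the fivefold of Theorem E for $S_0$ and $A$.

The construction uses only linear algebra, finite simplicial complexes, blow-ups, and general choices of curves and projections. The ample classes needed can be taken in an explicit open subcone of the ample cone. The general choices can be made over $\mathbb Q$ and found by search, since smoothness and being a closed embedding are decidable. So equations for $Y_F$ can be computed from $F$. ∎
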